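\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathrm{S}^1}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KH}{\mathrm{KH}}
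\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\cla}{\mathrm{cla}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\BMS}{\mathrm{BMS}}
\newcommand{\Lc}{L_{\mathrm{cdh}}}
\newcommand{\dR}{\widehat{\mathbb{L}\Omega}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Lan}{Lan}

\title{\textbf{\large THE MOTIVIC FILTRATION IN MIXED CHARACTERISTIC:\\ A SHORT PROOF}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bouis's theorem that the non-connective algebraic $K$-theory of quasi-compact quasi-separated schemes carries a finitary, $\N$-indexed, rationally split motivic filtration. The proof rests on one observation. Locally on $\operatorname{Spec}(\Z)$, each step of the motivic filtration on topological cyclic homology is rationally a direct summand of topological cyclic homology itself, although this filtration is not exhaustive. Classical descent theorems therefore pass to the filtration. This replaces the rigid-analytic and condensed methods of the original proof, and cdh descent for rigid-analytic derived de Rham cohomology becomes a corollary.
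\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Beilinson and Lichtenbaum predicted that the algebraic $K$-theory of a scheme is assembled from motivic cohomology, much as topological $K$-theory is assembled from singular cohomology. For smooth schemes, this picture was realised through the work of Bloch, Voevodsky, Levine and others. Singular schemes call for a theory which is not $\mathbb{A}^1$-invariant. Elmanto--Morrow \cite{EM} constructed one for quasi-compact quasi-separated (qcqs) schemes over a field, and Bouis \cite{Bou} extended it to all qcqs schemes.

In this article, we give a new proof of the main theorem of \cite{Bou}, which relates this theory to $K$-theory (Theorem~\ref{thmC} below), and of the two theorems which accompany it there (Theorems~\ref{thmA} and~\ref{thmB}). The definitions and these three statements are due to Bouis. No result of \cite{Bou} is used in the proofs.

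The construction starts from the following descent theorem.

\begin{theorem}[\cite{DGM,Goo85,Goo86,KST,LT}]\label{thmdescent}
\leavevmode
\begin{enumerate}
\item The following presheaves on qcqs derived schemes are cdh sheaves: the fibre of the cyclotomic trace $\K \to \TC$; the fibre of the Goodwillie--Jones Chern character $\K_{\Q} \to \HC^-(-_{\Q})$; and $\HP(-_{\Q})$.
\item The cdh sheafification $\Lc\K$ is homotopy $K$-theory $\KH$.
\end{enumerate}
Consequently, $\K \simeq \KH \times_{\Lc \TC} \TC$.
\end{theorem}

The three presheaves in (1) are truncating invariants, by the theorems of Dundas--Goodwillie--McCarthy and of Goodwillie, so (1) is an instance of \cite[Theorem~E]{LT}. For (2) in this generality, see also \cite[Theorem~3.8]{EM}.

Bouis glues the Bhatt--Morrow--Scholze (BMS) filtrations on the $p$-completions $\TC_p$ to the Hochschild--Kostant--Rosenberg (HKR) filtration on $\HC^-$. The result is then glued to the filtration of Bachmann--Elmanto--Morrow \cite{BEM} on $\KH$.

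\begin{definition}[Bouis; see Sections~\ref{secTC} and~\ref{secdef}]\label{defmain}
The \emph{motivic filtrations} on $\TC$ and on $\K$ are the pullbacks
$$\begin{tikzcd}[column sep=small]
\Fil^\star \TC \ar[r] \ar[d] & \Fil^\star \HC^- \ar[d] & & \Fil^\star \K \ar[r] \ar[d] & \Fil^\star \TC \ar[d] \\
\prod_p \Fil^\star \TC_p \ar[r] & \prod_p \Fil^\star \HC^-_p & & \Fil^\star \KH \ar[r] & \Lc \Fil^\star \TC.
\end{tikzcd}$$
We write $\Z(i)^{\mot}$, $\Z(i)^{\cdh}$ and $\Z_p(i)^{\BMS}$ for $\gr^i[-2i]$ of $\K$, $\KH$ and $\TC_p$ respectively.
\end{definition}

The difficulty with this definition is that $\Fil^\star\TC$ has graded pieces in all negative weights, and is not exhaustive. One has to show that these defects disappear in $\Fil^\star\K$. In \cite[Sections~4.2--4.5]{Bou}, this is done by introducing rigid-analytic HKR filtrations, extending a theorem of Goodwillie to solid $\mathbb{E}_1$-rings, and adapting a splitting theorem of Bals \cite{Bal} to that setting. The rational structure of $\Fil^\star\K$ is determined afterwards. We proceed in the opposite order, by means of the following result.

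\begin{theorem}[Splitting theorem; see Section~\ref{secsplit}]\label{thmsplit}
Let $m \geq 2$ and $i \in \Z$ be integers. The fibre sequence
$$\Fil^i \TC_{\Q} \longrightarrow \TC_{\Q} \longrightarrow (\TC/\Fil^i)_{\Q}$$
of presheaves on qcqs derived $\Z[\tfrac1m]$-schemes is split.
\end{theorem}

The middle term here is all of $\TC_{\Q}$, and not merely the colimit of its filtration. The reason is simple. The non-exhaustive part of $\TC$ lies in $\Hom(\Q,\HC^-)$. The quotient $\HC^-/\Fil^j$ need not be a colimit of pieces of weight less than $j$, but it is a \emph{limit} of such pieces. As $\Hom(\Q,-)$ commutes with limits, the Adams operation $\psi^m$ cannot have the eigenvalue $m^j$ on $(\TC/\Fil^j)_{\Q}$, and this forces the splitting.

By Theorem~\ref{thmdescent}, the rational difference between $\TC(X)$ and $\TC(X_{\Q})$ satisfies cdh descent. So do its direct summands, and the next two theorems follow in a few lines.

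\begin{theoremintro}[Rigid-analytic derived de Rham cohomology; see Corollary~\ref{corA}]\label{thmA}
Let $\dR$ denote Hodge-completed derived de Rham cohomology over $\Z$. The pushout of presheaves
$$\textstyle\prod_p \dR_p \longleftarrow \dR \longrightarrow \dR(-_{\Q})$$
is a cdh sheaf on qcqs schemes.
\end{theoremintro}

On $\Z_{(p)}$-schemes the product has a single factor, and this is \cite[Theorem~A]{Bou}.

\begin{theoremintro}[Finite and rational coefficients; see Corollary~\ref{corB}]\label{thmB}
For every prime number $p$ and all integers $i \in \Z$ and $k \geq 1$, the squares of presheaves on qcqs schemes
$$\begin{tikzcd}[column sep=small]
\Z/p^k(i)^{\mot} \ar[r] \ar[d] & \Z/p^k(i)^{\BMS} \ar[d] & & \Q(i)^{\mot} \ar[r] \ar[d] & \dR^{\geq i}(-_{\Q}) \ar[d] \\
\Z/p^k(i)^{\cdh} \ar[r] & \Lc \Z/p^k(i)^{\BMS} & & \Q(i)^{\cdh} \ar[r] & \Lc\big(\dR^{\geq i}(-_{\Q})\big)
\end{tikzcd}$$
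are cartesian.
\end{theoremintro}

\begin{theoremintro}[Relation to algebraic $K$-theory; see Section~\ref{secK}]\label{thmC}
The presheaf $\Fil^\star\K$ is a finitary Nisnevich sheaf of filtered $\Einf$-rings. For every qcqs scheme $X$, the following hold.
\begin{enumerate}
\item \emph{(Atiyah--Hirzebruch spectral sequence)} $\Fil^\star\K(X)$ is an $\N$-indexed filtration on $\K(X)$, with graded pieces $\Z(i)^{\mot}(X)[2i]$. It thus gives a spectral sequence
$$E_2^{i,j} = \mathrm{H}^{i-j}_{\mot}(X,\Z(-j)) \Longrightarrow \K_{-i-j}(X).$$
If $X$ has valuative dimension at most $d$, then $\Fil^i\K(X)$ is $(i-d-2)$-connective, so the filtration is complete and the spectral sequence converges.
\item \emph{(Adams decomposition)} There is a natural multiplicative equivalence
$$\Fil^\star\K(X)_{\Q} \simeq \bigoplus_{j \geq \star}\Q(j)^{\mot}(X)[2j].$$
Hence the spectral sequence degenerates rationally, and $\K_n(X)_{\Q} \cong \bigoplus_{j \geq 0}\mathrm{H}^{2j-n}_{\mot}(X,\Q(j))$ for all $n \in \Z$. For every $m \geq 2$, the $j$-th summand is the $m^j$-eigenspace of the Adams operation $\psi^m$.
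\end{enumerate}
\end{theoremintro}

We prove all three theorems for derived schemes, at no extra cost. Besides the rigid-analytic arguments, the proof avoids most of the work on Adams operations in \cite[Section~4.1]{Bou}. We do not reconstruct the BMS filtration from classical motivic cohomology. We compare the operations on $\K$ and on $\TC$ only in characteristic zero, where the comparison is a theorem of Elmanto--Morrow. Finally, we need no coherence between the operations for different $m$: Theorem~\ref{thmsplit} serves only to check properties which are local on $\operatorname{Spec}(\Z)$, so its splittings are never glued.

Several ideas come from earlier work. Elmanto--Morrow deduce cdh descent for rational syntomic cohomology in characteristic $p$ from the corresponding fact about $K$-theory \cite[Section~1.1]{EM}. Bouis deduces Theorem~\ref{thmB} from the splitting of $\K_{\Q}$ in a similar way, once $\Fil^\star\K$ is known to be $\N$-indexed \cite[Section~4.6]{Bou}. The closest precedents of Theorem~\ref{thmsplit} are Bals's decomposition of periodic cyclic homology over $\Q$ \cite{Bal}, and the remark ending \cite[Section~4.1]{Bou} that each $\Fil^i\TC_{\Q}$ is the product of its graded pieces. Sections~\ref{secTC} and~\ref{secdef} only recall the construction, and the deductions in Section~\ref{secAHSS} follow the pattern of \cite[Section~4.5]{Bou}. The new argument is in Section~\ref{secrational}.

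\subsection*{Notation}

\textbf{Coefficients.} For a spectrum $M$, we write $M_{\Q}$ for its rationalisation and $M_p$ for its $p$-completion. The fibre of $M \to \prod_p M_p$ is the mapping spectrum $\Hom(\Q,M)$. The functor $\Hom(\Q,-)$ has rational values, commutes with limits, and lowers connectivity by at most one. We call $M$ \emph{$c$-connective} if $\pi_nM=0$ for $n<c$, and \emph{$c$-truncated} if $\pi_nM=0$ for $n>c$.

\textbf{Filtrations.} A \emph{filtration on $E$} is a decreasing $\Z$-indexed filtered object $\Fil^\star E$ with a map to the constant filtered object $E$. It need not be exhaustive, and a map of filtrations includes a map of the objects $E$. We write $E/\Fil^i$ for the cofibre of $\Fil^iE \to E$. The filtration is \emph{complete} if $\lim_i\Fil^iE=0$, and \emph{$\N$-indexed} if $E/\Fil^i=0$ for $i \leq 0$. \emph{Multiplicative} means $\Einf$.

\textbf{Presheaves.} By default, presheaves are presheaves of spectra on qcqs derived schemes. We identify a Zariski sheaf with its restriction to animated rings, and call it \emph{finitary} if this restriction commutes with filtered colimits. For a presheaf $F$, we distinguish $F_{\Q}\colon X \mapsto F(X)_{\Q}$ from $F(-_{\Q})\colon X \mapsto F(X \times \operatorname{Spec}\Q)$, and we set
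$$F^\flat := \fib\big(F \to F(-_{\Q})\big)_{\Q}.$$

\textbf{Sheaves.} A \emph{cdh sheaf} is a presheaf $F$ which satisfies cdh descent on classical schemes, and for which $F(X) \to F(X^{\mathrm{cl}})$ is always an equivalence. Thus $\Lc F(X)$ is the value at $X^{\mathrm{cl}}$ of the usual cdh sheafification. We use the following standard facts.
\begin{enumerate}
\item[(S1)] Zariski, Nisnevich and cdh descent amount to sending $\emptyset$ to $0$ and certain squares, stable under base change, to cartesian squares. So these classes of sheaves are stable under limits, colimits, retracts and $F \mapsto F^\flat$. The functor $\Lc$ commutes with colimits and with restriction to $\Z[\tfrac1m]$-schemes.
\item[(S2)] A Zariski sheaf satisfies $F(X) \simeq F(X[\tfrac12]) \times_{F(X[1/6])} F(X[\tfrac13])$. So it is a cdh sheaf, or is finitary, as soon as this holds on $\Z[\tfrac1m]$-schemes for $m=2,3$.
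\item[(S3)] If $F$ is a finitary Zariski sheaf, so is $\Lc F$.\footnote{On classical schemes, $F$ is left Kan extended from $\Z$-schemes of finite type. Sheafify it on these and left Kan extend again. The result is finitary. It is a cdh sheaf because distinguished squares spread out, so it has the universal property of $\Lc F$.}
\item[(S4)] If a Zariski sheaf $F$ is $c$-connective on affines and $X^{\mathrm{cl}}$ has valuative dimension at most $d$, then $F(X)$ and $\Lc F(X)$ are $(c-d)$-connective (\cite[Theorem~3.12]{CM}, \cite[Theorem~2.4.15]{EHIK}).
\end{enumerate}

\section{The filtration on topological cyclic homology}\label{secTC}

In this section, we recall the filtrations in the left square of Definition~\ref{defmain}.

\subsection{The HKR filtrations}

We follow \cite{Ant} and \cite[Section~6.3]{BL}, and work with animated rings. Hochschild homology is taken over $\Z$, and $\LL^b$ is the $b$-th exterior power of the cotangent complex $\LL_{-/\Z}$. The HKR filtration on $\HH$ is $\N$-indexed, $\gr^b\HH \simeq \LL^b[b]$, and $\Fil^b\HH$ is $b$-connective.

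The Tate filtration $\Fil^\star_{\mathrm T}$ on $\HP$ is complete and exhaustive, with $\gr^n_{\mathrm T}\HP \simeq \HH[-2n]$. Its non-negative part is the filtration of $\HC^-=\Fil^0_{\mathrm T}\HP$ given by the skeleta of $B\T=\mathbb{CP}^\infty$. On smooth $\Z$-algebras, $\Fil^i\Fil^\star_{\mathrm T}\HP$ is the $i$-connective cover of $\Fil^\star_{\mathrm T}\HP$ for the Beilinson $t$-structure. It extends to animated rings as a functor to Tate-complete filtered complexes which commutes with sifted colimits. In particular,
\begin{equation}\label{eqTate}
\gr^n_{\mathrm T}\Fil^i\HP \simeq (\Fil^{i+n}\HH)[-2n].
\end{equation}
One sets $\Fil^i\HC^-:=\Fil^i\Fil^0_{\mathrm T}\HP$ and $\Fil^i\HP:=\operatorname{colim}_{n \to -\infty}\Fil^i\Fil^n_{\mathrm T}\HP$. These are complete multiplicative filtrations by Nisnevich sheaves, with
$$\gr^i\HC^- \simeq \dR^{\geq i}[2i] \quad\text{and}\quad \gr^i\HP \simeq \dR[2i].$$

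\begin{lemma}\label{lemHKR}
Let $i \in \Z$ be an integer. The following hold on animated rings.
\begin{enumerate}
\item $\HC^-/\Fil^i$ is the limit of a tower of finite extensions of the functors
$$\gr^n_{\mathrm T}\gr^a\HC^- \simeq \LL^{a+n}[a-n], \qquad n \geq 0,\quad -n \leq a<i.$$
\item The fibre of $\Fil^i\HC^- \to \Fil^i\HP$ is $i$-connective.
\item If $i \leq 0$, the map $\HC^-/\Fil^i \to \HP/\Fil^i$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The Tate filtration on $\HC^-/\Fil^i$ is complete, being a cofibre of complete filtrations. By \eqref{eqTate}, its graded pieces are $(\HH/\Fil^{i+n})[-2n]$ for $n \geq 0$. This proves (1). The cofibre of $\Fil^i\HC^- \to \Fil^i\HP$ has an exhaustive increasing filtration with graded pieces $(\Fil^{i-k}\HH)[2k]$ for $k \geq 1$. These are $(i+1)$-connective, which proves (2). If $i \leq 0$, they are the graded pieces $\HH[2k]$ of $\HP/\HC^-$, which proves (3).
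\end{proof}

\subsection{The BMS filtration}

\begin{theorem}[{\cite{BMS}, \cite[Theorem~5.1]{AMMN}, \cite[Sections~6.2, 6.4 and~7.4]{BL}}]\label{thmBMS}
For every prime number $p$, the presheaf $\TC_p$ has a multiplicative $\N$-indexed filtration by $p$-complete Nisnevich sheaves, with the following properties.
\begin{enumerate}
\item On animated rings, $\Fil^i\TC_p$ is $(i-1)$-connective, depends only on the $p$-completion of the ring, and commutes with sifted colimits as a functor to $p$-complete spectra.
\item On quasisyntomic rings, $\Fil^i\TC_p$ is a quasisyntomic sheaf. On quasiregular semiperfectoid rings, $\TC^-_p$ and $\TP_p$ are even, and $\Fil^i\TC_p=\tau_{\geq 2i-1}\TC_p$.
\item The map $\TC_p \to \HC^-_p$ lifts to a multiplicative map of filtrations $c_p\colon\Fil^\star\TC_p \to \Fil^\star\HC^-_p$.
\end{enumerate}
\end{theorem}

\subsection{The motivic filtration on TC}

Integral topological cyclic homology is the pullback of $\prod_p\TC_p \to \prod_p\TC^-_p \leftarrow \TC^-$ \cite[Section~II.4]{NS}. Each homotopy group of the fibre of $\THH \to \HH$ is killed by a positive integer, so this map is inverted by $\Hom(\Q,-)$. The same then holds for $\TC^- \to \HC^-$, and we may replace $\TC^-$ by $\HC^-$ in the pullback.

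The left square of Definition~\ref{defmain}, with bottom map $\prod_pc_p$, therefore defines a multiplicative filtration on $\TC$ by Nisnevich sheaves. It sits in a fibre sequence of filtrations
\begin{equation}\label{eqfibre}
\Hom(\Q,\Fil^\star\HC^-) \longrightarrow \Fil^\star\TC \longrightarrow \prod_p\Fil^\star\TC_p.
\end{equation}
In particular, $\Fil^\star\TC/p^k \simeq \Fil^\star\TC_p/p^k$ and $\Fil^\star\TC(-_{\Q}) \simeq \Fil^\star\HC^-(-_{\Q})$.

\begin{lemma}\label{lemcomplete}
The filtration $\Fil^\star\TC_{\Q}$ is complete.
\end{lemma}

\begin{proof}
It suffices to treat affines. The left term of \eqref{eqfibre} is rational and complete. The $i$-th step of the right term is $(i-1)$-connective, and remains so after rationalisation.
\end{proof}

\section{Definition of motivic cohomology}\label{secdef}

In this section, we recall the right square of Definition~\ref{defmain}.

\subsection{The classical and cdh-local filtrations}

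Let $\Fil^\star_{\cla}\K$ be the slice filtration on the $K$-theory of smooth $\Z$-schemes. It is a multiplicative $\N$-indexed filtration by Nisnevich sheaves, and $\Fil^i_{\cla}\K(X)$ is $(i-\dim X)$-connective \cite[Theorem~1.1]{BEM}. Its graded pieces are given by Bloch's cycle complexes \cite{Spi,Bac}. So $\gr^0_{\cla}\K(\Z) \simeq \Z$, and $\gr^i_{\cla}\K$ is $i$-connective as a Nisnevich sheaf \cite[Corollary~4.4]{Gei}. The two bounds together show that $\Fil^i_{\cla}\K$ is $i$-connective as a Nisnevich sheaf.

Let $\Lan$ denote left Kan extension from smooth $\Z$-schemes. It is computed by sifted colimits, so it preserves multiplicative structures.

\begin{theorem}[{\cite[Theorem~7.12]{BEM}}]\label{thmBEM}
The map $\Lc\Lan\K \to \Lc\K \simeq \KH$ is an equivalence, and
$$\Fil^\star\KH:=\Lc\Lan\Fil^\star_{\cla}\K$$
is a multiplicative $\N$-indexed filtration on $\KH$ by finitary cdh sheaves. If $X^{\mathrm{cl}}$ has valuative dimension at most $d$, then $\Fil^i\KH(X)$ is $(i-d)$-connective.
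\end{theorem}

\subsection{The filtered cyclotomic trace}

The following argument is that of \cite[Proposition~4.6]{EM}.

\begin{lemma}\label{lemlift}
Let $A$ be $\K$ or $\K_{\Q}$, and let $B$ be $\HC^-$, $\prod_p\HC^-_p$ or $\HC^-(-_{\Q})$. On smooth $\Z$-schemes, the space of multiplicative lifts $\Fil^\star_{\cla}A \to \Fil^\star B$ of a multiplicative map $A \to B$ is contractible.
\end{lemma}

\begin{proof}
Call a filtered Nisnevich sheaf $F^\star$ connective if each $F^i$ is $i$-connective. Connective objects include the unit and $\Fil^\star_{\cla}A$, and are stable under tensor products. So the connective cover $F^\star \mapsto \tau_{\geq\star}F^\star$ is also a right adjoint on $\Einf$-algebras. On smooth $\Z$-algebras, $\LL^b$ is a flat module in degree zero. Hence $B/\Fil^i$ is $(i-1)$-truncated by Lemma~\ref{lemHKR}\,(1), and $\Fil^\star B \to B$ is an equivalence on connective covers.
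\end{proof}

\begin{construction}\label{constrace}
On smooth $\Z$-schemes, the trace $\K \to \TC_p$ has a unique multiplicative lift $\Fil^\star_{\cla}\K \to \Fil^\star\TC_p$, by a result of Annala--Hoyois--Iwasa \cite[Proposition~6.12]{AHI}. By Lemma~\ref{lemlift}, these lifts glue to a unique multiplicative lift $\Fil^\star_{\cla}\K \to \Fil^\star\TC$ of the integral trace. We apply $\Lc$ to the adjoint map $\Lan\Fil^\star_{\cla}\K \to \Fil^\star\TC$. This gives the map $\Fil^\star\KH \to \Lc\Fil^\star\TC$ of Definition~\ref{defmain}.
\end{construction}

By Theorem~\ref{thmdescent}, the pullback $\Fil^\star\K$ is a multiplicative filtration on $\K$ by Nisnevich sheaves. Its graded pieces are modules over $\gr^0_{\cla}\K(\Z) \simeq \Z$, so $\Z(i)^{\mot}$ takes values in $\mathcal{D}(\Z)$.

\section{Rational structure of topological cyclic homology}\label{secrational}

In this section, we prove Theorem~\ref{thmsplit}, and deduce Theorems~\ref{thmA} and~\ref{thmB}.

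\subsection{Adams operations}

Fix an integer $m \geq 2$. In this subsection, all rings are animated $\Z[\tfrac1m]$-algebras. We use the operation induced by the $m$-th power map $[m]\colon\T \to \T$. It is well known on $\HC^-$ \cite[Section~6.4]{Rak} and on $\TC_p$ (\cite{ABG}, \cite[Section~9.4]{BMS}). We recall it in order to check that the two cases fit together.

\begin{construction}\label{conspsi}
The $\Einf$-ring $\THH(R)$ is initial among $\Einf$-rings with an $\T$-action and a map from $R$ \cite[Proposition~IV.2.2]{NS}. So there is a natural equivariant map $u\colon\THH(R) \to [m]^*\THH(R)$ under $R$. Working over $\Z$ gives a compatible map $u$ for $\HH(R)$.

Let $M$ be a spectrum with $\T$-action on which $m$ is invertible. The self-map $B[m]$ of $\mathbb{CP}^\infty$ is cellular, and has degree $m^n$ on the $2n$-cell. So the restriction map $\rho\colon M^{h\T} \to ([m]^*M)^{h\T}$ respects the Tate filtrations and is multiplication by $m^n$ on $\gr^n_{\mathrm T}$. It is therefore an equivalence. We set $\psi:=\rho^{-1}\circ u^{h\T}$ on $\TC^-$ and on $\HC^-$.

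If $p$ divides $m$, then $\TC_p$, $\HC^-_p$ and their filtrations vanish. Otherwise $[m]$ is an automorphism of $C_p$, so $[m]^*$ commutes with $(-)^{hC_p} \to (-)^{tC_p}$. Moreover, $u$ commutes with the Frobenius $\varphi\colon\THH \to \THH^{tC_p}$. Indeed, by the universal property it is enough to compare the two composites on $R$. There they differ by the action of $m \in \operatorname{Aut}(C_p)$ on the Tate diagonal, and the Tate diagonal is unique as a lax symmetric monoidal transformation \cite[Proposition~III.3.1 and Corollary~IV.2.3]{NS}. Hence $\psi$ acts on the diagram
$$\mathrm{can},\varphi\colon\TC^-_p \rightrightarrows (\THH^{tC_p})^{h\T} \simeq \TP_p.$$
It thus acts on the equaliser $\TC_p$, compatibly with the map $\TC_p \to \HC^-_p$.
\end{construction}

\begin{proposition}\label{proppsi}
The operations $\psi$ lift to the filtrations $\Fil^\star\HC^-$ and $\Fil^\star\TC_p$, and the lifts commute with $c_p$ up to homotopy. In particular, $\psi$ acts on the fibre sequence \eqref{eqfibre}. For every integer $a \in \Z$:
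\begin{enumerate}
\item $\psi$ respects the Tate filtration of $\Fil^\star\HC^-$, and $\psi \simeq m^a$ on the Tate-filtered functor $\gr^a\HC^-$;
\item $(\psi-m^a)^2 \simeq 0$ on the functor $\gr^a\TC_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
On polynomial $\Z[\tfrac1m]$-algebras, $\psi$ lifts to $\Fil^\star\HC^-$ by functoriality of Beilinson covers. There, $\gr^a\HC^-[-a]$ lies in the Beilinson heart, which is the ordinary category of cochain complexes: it is the complex with $\Omega^{a+n}$ in degree $n \geq 0$. The ring map $u$ fixes each function $f$, and by equivariance it sends $df \in \HH_1$ to $m\,df$. So $\psi$ acts on the term $\Omega^{a+n}$ by $m^{-n}m^{a+n}=m^a$. Left Kan extension in Tate-complete objects gives the lift and (1) in general.

Now let $p\nmid m$, and let $\mathcal{Q}$ be the category of $p$-torsionfree quasiregular semiperfectoid rings. Let $A$ be $\Fil^i\TC_p$ or $\gr^i\TC_p$, and let $B$ be $\gr^j\TC_p$, $\TC_p/\Fil^j$ or $\HC^-_p/\Fil^j$. We claim that
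\begin{equation}\label{eqrestrict}
\Map(A,B) \simeq \Map(A|_{\mathcal{Q}},B|_{\mathcal{Q}}).
\end{equation}
Indeed, $B$ is $p$-complete, and $A$ is $p$-completely left Kan extended from polynomial algebras. So we may restrict to any full subcategory containing these, and we take the $p$-torsionfree algebras with quasisyntomic $p$-completion. There $A$ and $B$ factor through $p$-completion and are quasisyntomic sheaves. For $\HC^-_p/\Fil^j$, this follows from Lemma~\ref{lemHKR}\,(1) and flat descent for $\LL^b$ \cite[Theorem~3.1]{BMS}. The claim follows, as $\mathcal{Q}$ is a basis of this site \cite[Proposition~4.31]{BMS}.

On $\mathcal{Q}$, the functor $\Fil^i\TC_p$ is $(2i-1)$-connective, and $\TC_p/\Fil^j$ is $(2j-2)$-truncated. The functor $\HC^-_p/\Fil^j$ is also $(2j-2)$-truncated, by Lemma~\ref{lemHKR}\,(1), because $(\LL^b)_p$ is concentrated in degree $b$ on $\mathcal{Q}$. For $E=\TC_p$ or $\HC^-_p$, we deduce from \eqref{eqrestrict} that $\Map(\Fil^i\TC_p,E/\Fil^j)$ is contractible whenever $i \geq j$. The space of filtered maps $\Fil^\star\TC_p \to E/\Fil^\star$ is a limit of these spaces, so it is contractible too. Hence every map $\TC_p \to E$ lifts uniquely to a map of filtrations. This gives both the lift of $\psi$ and a homotopy $c_p\psi \simeq \psi c_p$.

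By \eqref{eqrestrict}, it suffices to prove (2) on $\mathcal{Q}$. There $\gr^a\TC_p$ has only two homotopy presheaves, the kernel and the cokernel of $\varphi-\mathrm{can}\colon\pi_{2a}\TC^-_p \to \pi_{2a}\TP_p$. The operation $\psi$ acts by $m^a$ on the source and the target of this map \cite[Section~9.4]{BMS}.\footnote{This also follows from (1). On $\mathcal{Q}$, the groups $\pi_*\THH_p$ are even and torsionfree \cite[Theorem~7.1]{BMS}, so they inject into $\pi_*\HH_p$, which is even too. Hence $\pi_{2a}\TC^-_p$ injects into $\pi_{2a}\HC^-_p=\pi_{2a}\gr^a\HC^-_p$. Finally, $\psi$ is a ring map and $\pi_*\TP_p$ is a localisation of $\pi_*\TC^-_p$.} So $\psi-m^a$ is zero on both Postnikov layers of $\gr^a\TC_p$, and its square is zero.
\end{proof}

\subsection{The splitting theorem}\label{secsplit}

\begin{lemma}\label{lemsplit}
Let $\Fil^\star E$ be a complete filtration on a presheaf $E$. Suppose that for every $j \in \Z$, the filtration has an endomorphism $\theta_j$ which is zero on $\gr^jE$ and invertible on $E/\Fil^j$. Then $E \to E/\Fil^i$ has a section for every $i \in \Z$.
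\end{lemma}

\begin{proof}
The boundary map $\partial\colon E/\Fil^j \to \gr^jE[1]$ satisfies $\partial\theta_j \simeq \theta_j\partial \simeq 0$, so $\partial \simeq 0$. Thus each map $E/\Fil^{j+1} \to E/\Fil^j$ has a section. These sections compose to a section $E/\Fil^i \to \lim_jE/\Fil^j \simeq E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsplit}]
The filtration $\Fil^\star\TC_{\Q}$ is complete by Lemma~\ref{lemcomplete}. We apply Lemma~\ref{lemsplit} to it, with $\theta_j:=(\psi-m^j)^3$. By \eqref{eqfibre}, it is a $\psi$-equivariant extension of the filtrations on
$$E':=\Hom(\Q,\HC^-) \quad\text{and}\quad E'':=\big(\textstyle\prod_p\TC_p\big)_{\Q}.$$
By Proposition~\ref{proppsi}, $\psi-m^j$ is zero on $\gr^jE'$, and its square is zero on $\gr^jE''$. So $\theta_j$ is zero on $\gr^j\TC_{\Q}$.

The presheaf $E''/\Fil^j$ is a finite extension of the $\gr^aE''$ with $0 \leq a<j$. By Lemma~\ref{lemHKR}\,(1), the presheaf $E'/\Fil^j$ is a limit of finite extensions of the $\Hom(\Q,\gr^n_{\mathrm T}\gr^a\HC^-)$ with $a<j$. Both descriptions are $\psi$-equivariant. Each of these pieces is rational, and $\psi-m^j$ acts on it as the nonzero scalar $m^a-m^j$ plus a nilpotent endomorphism. So $\psi-m^j$ is invertible on each piece, hence on $E'/\Fil^j$ and on $E''/\Fil^j$, and hence on $(\TC/\Fil^j)_{\Q}$.
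\end{proof}

\subsection{Cdh descent}

\begin{theorem}\label{thmcdh}
Let $i \in \Z$ be an integer.
\begin{enumerate}
\item The presheaves $(\Fil^i\TC)^\flat$ and $(\TC/\Fil^i)^\flat$ are cdh sheaves.
\item If $i \leq 0$, the presheaf $\TC/\Fil^i$ is a cdh sheaf.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The functor $(-)^\flat$ is exact, preserves cdh sheaves, and kills $\HC^-(-_{\Q})$. Applying it to the second sheaf of Theorem~\ref{thmdescent}\,(1) shows that $\K^\flat$ is a cdh sheaf. Applying it to the first then shows that $\TC^\flat$ is a cdh sheaf. By Theorem~\ref{thmsplit}, the two presheaves in the statement are retracts of $\TC^\flat$ on $\Z[\tfrac1m]$-schemes. We conclude by (S2).

(2) For $i \leq 0$, the presheaf $\TC/\Fil^i \simeq \Hom(\Q,\HC^-/\Fil^i)$ is rational. By (1), it thus suffices to treat $(\TC/\Fil^i)(-_{\Q}) \simeq (\HC^-/\Fil^i)(-_{\Q})$. On $\Q$-schemes, the projection $\HC^- \to \HC^-/\Fil^i$ has a section by Theorem~\ref{thmsplit}, and it factors through $\HP$ by Lemma~\ref{lemHKR}\,(3). So $(\HC^-/\Fil^i)(-_{\Q})$ is a retract of the cdh sheaf $\HP(-_{\Q})$.
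\end{proof}

\begin{corollary}\label{corA}
The presheaf $D:=\Hom(\Q,\dR)$ is a cdh sheaf, and Theorem~\ref{thmA} holds.
\end{corollary}

\begin{proof}
By \eqref{eqfibre}, we have $D[-2] \simeq \gr^{-1}\TC \simeq \fib(\TC/\Fil^0 \to \TC/\Fil^{-1})$. This is a cdh sheaf by Theorem~\ref{thmcdh}\,(2). The pushout in Theorem~\ref{thmA} is the cofibre of $D \to \dR(-_{\Q}) \simeq D(-_{\Q})$, that is, $D^\flat[1]$.
\end{proof}

\begin{corollary}\label{corB}
Write $H^\star:=\Fil^\star\HC^-(-_{\Q})$. The natural multiplicative map
$$\Fil^\star\K_{\Q} \longrightarrow \Fil^\star\KH_{\Q} \times_{\Lc H^\star} H^\star$$
is an equivalence, and Theorem~\ref{thmB} holds.
\end{corollary}

\begin{proof}
The fibre of $\Fil^\star\TC_{\Q} \to H^\star$ is a cdh sheaf by Theorem~\ref{thmcdh}\,(1). So $\Fil^\star\TC_{\Q} \simeq \Lc\Fil^\star\TC_{\Q} \times_{\Lc H^\star}H^\star$, and we substitute this into Definition~\ref{defmain}. The rational square of Theorem~\ref{thmB} is obtained by taking graded pieces. The other square is obtained from Definition~\ref{defmain} by reducing modulo $p^k$.
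\end{proof}

\section{Relation to algebraic \texorpdfstring{$K$}{K}-theory}\label{secK}

In this section, we prove Theorem~\ref{thmC}.

\subsection{The motivic filtration}\label{secAHSS}

For a presheaf $F$, write $W(F):=\fib(F \to \Lc F)$. The functor $W$ is exact and vanishes on cdh sheaves. Definition~\ref{defmain} gives a fibre sequence of filtrations
\begin{equation}\label{eqW}
W(\Fil^\star\TC) \longrightarrow \Fil^\star\K \longrightarrow \Fil^\star\KH.
\end{equation}
The next result proves Theorem~\ref{thmC}, except for the Adams decomposition.

\begin{theorem}\label{thmfil}
\leavevmode
\begin{enumerate}
\item The filtration $\Fil^\star\K$ on $\K$ is $\N$-indexed.
\item The Nisnevich sheaves $\Fil^i\K$ are finitary.
\item If $X^{\mathrm{cl}}$ has valuative dimension at most $d$, then $\Fil^i\K(X)$ is $(i-d-2)$-connective.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eqW} and Theorem~\ref{thmBEM}, it suffices to prove the three statements for $W(\Fil^\star\TC)$.

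(1) For $i \leq 0$, we have $W(\TC/\Fil^i)=0$ by Theorem~\ref{thmcdh}\,(2).

(2) We check this modulo each prime number $p$, and rationally. The sheaf $\Fil^i\TC/p$ is finitary by Theorem~\ref{thmBMS}\,(1), so $W(\Fil^i\TC)/p$ is finitary by (S3). The sheaf $W(\TC) \simeq \fib(\K \to \KH)$ is finitary, because $\K$ and $\KH$ are. By Theorem~\ref{thmsplit}, $W(\Fil^i\TC)_{\Q}$ is a retract of $W(\TC)_{\Q}$ on $\Z[\tfrac1m]$-schemes. So it is finitary by (S2).

(3) Let $P^i$ be the fibre of $\Fil^i\HC^- \to \Fil^i\HP$. The presheaf $\Hom(\Q,\Fil^i\HP)$ has a complete filtration whose graded pieces are shifts of $D$. It is thus a cdh sheaf by Corollary~\ref{corA}. So \eqref{eqfibre} yields a fibre sequence
$$W\big(\Hom(\Q,P^i)\big) \longrightarrow W(\Fil^i\TC) \longrightarrow W\big(\textstyle\prod_p\Fil^i\TC_p\big).$$
Both $\Hom(\Q,P^i)$ and $\prod_p\Fil^i\TC_p$ are $(i-1)$-connective on affines, by Lemma~\ref{lemHKR}\,(2) and Theorem~\ref{thmBMS}\,(1). By (S4), the two outer terms are $(i-d-2)$-connective at $X$.
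\end{proof}

\subsection{The Adams decomposition}

Corollary~\ref{corB} expresses $\Fil^\star\K_{\Q}$ in terms of smooth $\Z$-schemes and of characteristic zero, where Adams operations are already understood. For $m \geq 2$, we use the following known results.
\begin{enumerate}
\item[(a)] On smooth $\Z$-schemes, the Adams operation $\psi^m$ is a multiplicative endomorphism of $\Fil^\star_{\cla}\K_{\Q}$. It is homotopic to $m^j$ on $\gr^j$, and compatible with base change to $\Q$ (\cite[Section~3.3]{BH}, \cite[Appendix~B.1]{EM}). As maps of presheaves of spectra, $\psi^m\psi^{m'} \simeq \psi^{mm'}$ on $\K_{\Q}$ \cite{Rio}.
\item[(b)] The power operation $\psi$ is a multiplicative endomorphism of $H^\star=\Fil^\star\HC^-(-_{\Q})$, homotopic to $m^j$ on $\gr^j$ \cite[Construction~6.4.8 and Proposition~6.4.12]{Rak}.
\item[(c)] On smooth $\Q$-schemes, the trace $\K_{\Q} \to \HC^-$ intertwines $\psi^m$ and $\psi$ as maps of presheaves of $\Einf$-rings \cite[Corollary~B.19]{EM}.
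\end{enumerate}

\begin{proposition}\label{propAdamsK}
The operation $\psi^m$ extends from smooth $\Z$-schemes to a multiplicative endomorphism of $\Fil^\star\K_{\Q}$ on qcqs derived schemes, which is homotopic to $m^j$ on $\gr^j\K_{\Q}$.
\end{proposition}

\begin{proof}
Let $G^\star:=\Lan\Fil^\star_{\cla}\K_{\Q}$, and let $t\colon G^\star \to H^\star$ be the map given by Construction~\ref{constrace}. By Corollary~\ref{corB}, we have $\Fil^\star\K_{\Q} \simeq \Lc G^\star \times_{\Lc H^\star}H^\star$. This pullback, and the map to it from $G^\star$, are functorial in the arrow $t$. By (a), (c) and Lemma~\ref{lemlift}, there is a multiplicative homotopy $t\psi^m \simeq \psi t$. This defines an endomorphism of $t$, and hence the required extension.

On smooth $\Z$-schemes, $\gr^j_{\cla}\K_{\Q}$ is a $j$-connective Nisnevich sheaf and $\gr^jH$ is a $j$-truncated one. So $\Map(\gr^jG,\gr^jH)$ is discrete. An endomorphism of the arrow $\gr^jt$ is therefore determined up to homotopy by its two components. By (a) and (b), our endomorphism is homotopic to $m^j$ on $\gr^jt$, and hence on $\gr^j\K_{\Q}$.
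\end{proof}

The next lemma, which is Bass's usual argument, shows that there is no ambiguity about the Adams operations on $K$-groups.

\begin{lemma}\label{lemunique}
Let $\alpha$ and $\alpha'$ be multiplicative endomorphisms of the presheaf $\K_{\Q}$ which, as maps of presheaves of spectra, restrict to $\psi^m$ on smooth $\Z$-schemes. Then $\alpha=\alpha'$ on every group $\K_n(X)_{\Q}$. In particular, $\psi^m\psi^{m'}=\psi^{mm'}$ on these groups.
\end{lemma}

\begin{proof}
Connective $K$-theory of animated rings is left Kan extended from smooth $\Z$-algebras \cite[Appendix~A]{EHKSY}. So $\alpha$ and $\alpha'$ agree after composition with $L_{\mathrm{Zar}}\tau_{\geq0}\K_{\Q} \to \K_{\Q}$. This map has $(-1)$-truncated cofibre, which settles the case $n \geq 0$.

For $n<0$, we argue by descending induction. Let $\beta:=1-[\mathcal{O}(-1)] \in \K_0(\mathbb{P}^1_{\Z})$, so that $\psi^m\beta=m\beta$. For $x \in \K_n(X)_{\Q}$, the class $x\beta$ vanishes on both standard charts of $\mathbb{P}^1_X$. It is therefore the Mayer--Vietoris boundary of a class in $\K_{n+1}(\mathbb{A}^1_X\smallsetminus0)_{\Q}$. By induction, $\alpha(x)\,m\beta=\alpha'(x)\,m\beta$. Multiplication by $\beta$ is injective by the projective bundle formula, so $\alpha(x)=\alpha'(x)$.
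\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}\,(2)]
Fix $m \geq 2$. We regard $A^i:=\Fil^i\K_{\Q}$ as a presheaf with values in $\mathcal{D}(\Q[x])$, where $x$ acts by $\psi^m$. We equip $\mathcal{D}(\Q[x])$ with the tensor product over $\Q$, on which $x$ acts as $x\otimes x$. For an object $M$, set $M^{(j)}:=\fib(M \to M[(x-m^j)^{-1}])$. Let $S_i$ be the multiplicative set generated by the $x-m^j$ for $j \geq i$. These polynomials are pairwise coprime, so there is a fibre sequence
$$\bigoplus_{j \geq i}M^{(j)} \longrightarrow M \longrightarrow S_i^{-1}M.$$

We claim that $S_i^{-1}A^i=0$. This is a finitary Zariski sheaf by Theorem~\ref{thmfil}\,(2), so it suffices to evaluate it on a finitely presented animated ring $R$. By Theorem~\ref{thmfil}\,(3), each group $\pi_nA^i(R)$ equals $\pi_n(A^i/A^N)(R)$ for large $N$. By Proposition~\ref{propAdamsK}, it is then killed by $\prod_{i \leq j<N}(x-m^j)$, which proves the claim. Moreover, for $j \geq i$, the polynomial $x-m^j$ is invertible on $A^i/A^j$, so $(A^j)^{(j)} \simeq (A^i)^{(j)}$. Altogether, the natural map of filtered objects
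\begin{equation}\label{eqAdams}
\bigoplus_{j \geq \star}(A^j)^{(j)} \longrightarrow A^\star
\end{equation}
is an equivalence. Taking graded pieces identifies $(A^j)^{(j)}$ with $\gr^jA=\Q(j)^{\mot}[2j]$.

This splitting is automatically multiplicative. The graded objects $(M_j)_j$ of $\mathcal{D}(\Q[x])$ with $M_j^{(j)} \simeq M_j$ for all $j$ form a symmetric monoidal full subcategory, by the Künneth formula. On it, the symmetric monoidal functor $(M_j)_j \mapsto \bigoplus_{j \geq \star}M_j$ is fully faithful. Indeed, the space of maps between two such filtered objects is $\prod_j\Map(M_j,\bigoplus_{k \geq j}M'_k)$, and $x-m^j$ is invertible on $\bigoplus_{k>j}M'_k$. By \eqref{eqAdams}, the presheaf of $\Einf$-algebras $A^\star$ is thus the image of a presheaf of graded $\Einf$-algebras. Applying $\gr$ identifies the latter with $\gr^\star A$.

Finally, $A^0=\K_{\Q}$ by Theorem~\ref{thmfil}\,(1). So $\K_n(X)_{\Q}$ is the direct sum of the groups $\mathrm{H}^{2j-n}_{\mot}(X,\Q(j))$ for $j \geq 0$, and $\psi^m$ acts on the $j$-th one by $m^j$. Any other operation $\psi^{m'}$ commutes with $\psi^m$ by Lemma~\ref{lemunique}, so it preserves this summand. The summand lies in $\pi_nA^j(X)$ and maps isomorphically onto $\pi_n\gr^jA(X)$, so $\psi^{m'}$ acts on it by $(m')^j$.
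\end{proof}

\end{document}
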